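# A third 2-rigidity family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyomkyn proved that generic plane rigidity $\mathcal R$ is the only 2-rigidity family in which $K_{3,3}$ is not a circuit. He conjectured that the only other 2-rigidity family is Kalai's hyperconnectivity family $\mathcal H$. We disprove this conjecture by constructing, with an explicit rank formula, a 2-rigidity family strictly between $\mathcal H$ and $\mathcal R$. It is not representable over any field. The main step is an intersection theorem for the stress spaces of sparse systems of cliques.

## 1. Introduction

We identify graphs with their edge sets. A *$d$-rigidity family* is a sequence of matroids $\mathcal M_n$ on $E(K_n)$, $n\ge d$, of rank $dn-\binom{d+1}{2}$, in which the independence of a graph depends only on its isomorphism type. Kalai [10] introduced these families in 1985. We write $\mathcal M\preceq\mathcal M'$ if every $\mathcal M$-independent graph is $\mathcal M'$-independent.

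For $d=2$, two families were known: generic rigidity $\mathcal R$ and hyperconnectivity $\mathcal H$. The best previous results on the classification are the following.

- Every 2-rigidity family satisfies $\mathcal M\preceq\mathcal R$ (Graver [8]).
- If $\mathcal M\ne\mathcal R$, then $K_{3,3}$ is an $\mathcal M$-circuit (Tyomkyn [11]). The same paper conjectures that $\mathcal R$ and $\mathcal H$ are the only 2-rigidity families.
- The conjecture holds for linearly representable families (Tyomkyn [12]).
- There are other examples on a *fixed* vertex set. Tyomkyn [13] relaxed circuit-hyperplanes of $\mathcal H_{8k+1}$, $k\ge 2$, disproving a maximality conjecture of Jackson and Tanigawa [9]. Dewar and Vermant [6] constructed symmetric abstract 2-rigidity matroids that lie in no family.

Neither of the last two constructions gives a family. In October 2026, Dewar and Vermant [6] recorded as open whether there is any $d$-rigidity family besides the generic rigidity, hyperconnectivity and cofactor families.

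### The construction

Consider finitely supported weightings $\omega:\binom{\mathbb N}{2}\to\mathbb Q$, and put $(\partial\omega)_v=\sum_u\omega_{uv}$. For a graph $G$, let $\mathbb Q^G$ be the space of weightings supported on $G$. For a finite set $A\subset\mathbb N$, put
$$U_A=\{\omega:\ \omega\text{ is supported on }\tbinom A2,\ \partial\omega=0\}.$$

A *system* is a finite, possibly empty, family $X$ of finite subsets of $\mathbb N$, each of size at least 4, such that
$$\sum_{A\in X'}(|A|-3)\le\Big|\bigcup X'\Big|-4\qquad\text{for all }X'\subseteq X\text{ with }|X'|\ge2. \tag{1}$$
Put $U_X=\sum_{A\in X}U_A$ and $d(X)=\sum_{A\in X}(|A|-3)$.

**Theorem 1.** Define
$$r(G)=|G|-\max_X\big(\dim(\mathbb Q^G\cap U_X)-d(X)\big),$$
where $X$ ranges over all systems.

1. The function $r$ is the rank function of a 2-rigidity family $\mathcal N$. The maximum is attained by a system on $V(G)$.
2. We have $\mathcal H\preceq\mathcal N$, and $K_{3,3}$ is an $\mathcal N$-circuit.
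3. Some graph on 18 vertices is $\mathcal N$-independent and $\mathcal H$-dependent.

Consequently $\mathcal H\prec\mathcal N\prec\mathcal R$, and Tyomkyn's conjecture is false.

Thus the $K_{3,3}$ theorem of [11] does not extend to a dichotomy, and $\mathcal H$ is not even maximal among the families other than $\mathcal R$. The Jackson–Tanigawa conjecture for $\mathcal H_n$ fails for every $n\ge18$, even for matroids that belong to a family.

By [12], a representable abstract 2-rigidity matroid on at least six vertices in which every $K_{3,3}$ is a circuit is represented by a hyperconnectivity matrix. Such a matroid is $\preceq\mathcal H_n$. Hence $\mathcal N_n$ is not representable over any field for $n\ge18$.

Section 6 adds a short argument for $d\ge3$, so the question of Dewar and Vermant has a positive answer for every $d\ge2$.

**Sources of ideas.** The rank formula resembles the clique-cover formula of Clinch, Jackson and Tanigawa [5]. Its verification is modelled on the cyclic flat axioms of Bonin and de Mier [3]. Differentiating a stress along the kernel of its stress matrix is an idea from global rigidity [7]. The separating graphs are Tyomkyn's [13], although we prove everything we need about them. The main external input is Theorem 2 below.

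## 2. Cross-ratios and systems

Fix a finite set $V\subset\mathbb N$ containing all vertices under discussion. Let $t_v,\mu_v$ $(v\in V)$ be indeterminates, and put $K=\mathbb Q(t_v:v\in V)$. For a rational vector space $L$, write $L^K=L\otimes K$.

Put $p_v=\mu_v(1,t_v)$ and $[uv]=\det(p_u,p_v)$. The matroid $\mathcal H$ is the algebraic matroid of the brackets $[uv]$; see [1]. Equivalently, it is the linear matroid of their differentials.

For a $K$-valued weighting $\omega$, define
$$(\varepsilon\omega)_v=\sum_{u\ne v}\frac{\omega_{uv}}{t_v-t_u}$$
and
$$h(\omega)=\sum_{uv}\omega_{uv}\,d\log[uv]=\sum_v(\partial\omega)_v\,d\log\mu_v+\sum_v(\varepsilon\omega)_v\,dt_v .$$
We identify $h$ with the $K$-linear map $(\partial,\varepsilon)$. The $\mathcal H$-rank of $G$ is then $\dim h(K^G)$.

For $A\subseteq V$, put
$$T_A=\Big\{\xi\in K^V:\ \operatorname{supp}\xi\subseteq A,\ \sum_v\xi_vt_v^i=0\ \text{ for }i=0,1,2\Big\}.$$
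By the Vandermonde determinant, $\dim T_A=\max(|A|-3,0)$. If $|A|=4$, then $T_A$ is a line whose nonzero vectors have support $A$. In general, $T_A$ is spanned by the lines of its 4-subsets.

The three moments of $\varepsilon\omega$ are $0$, $\sum\omega_{uv}$ and $\sum\omega_{uv}(t_u+t_v)$. They all vanish if $\partial\omega=0$, so $\varepsilon(U_A^K)\subseteq T_A$.

Write $(uv)$ for the unit weighting of a pair. The vector $\varepsilon\big((ab)+(cd)-(ac)-(bd)\big)$ is the logarithmic gradient of the cross-ratio
$$\chi_{abcd}=\frac{(t_a-t_b)(t_c-t_d)}{(t_a-t_c)(t_b-t_d)},$$
and it spans $T_{\{a,b,c,d\}}$. Therefore
$$\varepsilon(U_A^K)=T_A. \tag{2}$$

**Theorem 2** (Brakensiek, Eur, Larson and Li [4, §2]). Let $A_1,\dots,A_k\subseteq V$ be 4-sets. Their cross-ratios are algebraically independent, or equivalently the lines $T_{A_i}$ are linearly independent, if and only if $|\bigcup_{i\in I}A_i|\ge|I|+3$ for every nonempty $I\subseteq[k]$.

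This is deduced in [4] from the GM-MDS theorem of Lovett and of Yildiz and Hassibi, for $k=|V|-3$. The general case follows because the families satisfying the inequalities are the independent sets of a count matroid of rank $|V|-3$.

For a system $X$, put $T_X=\sum_{A\in X}T_A$.

**Lemma 3.** Let $X$ be a system.

(a) Two members of $X$ share at most two vertices. Deleting a vertex from one member, and discarding that member if only three vertices remain, gives a system.

(b) The sum defining $T_X$ is direct, so $\dim T_X=d(X)$.

(c) If $|B|\ge4$ and $T_B\subseteq T_X$, then $B$ lies in a member of $X$. In particular, $T_X$ determines $X$.

(d) Every sum of spaces $T_B$ equals $T_Z$ for some system $Z$.

*Proof.* (a) The first statement is (1) for two members. A deletion lowers the left side of each affected inequality by one and its right side by at most one.

(b) Fix three vertices in each $A\in X$, and take the $|A|-3$ four-element subsets of $A$ that contain them. Their lines give a basis of $T_A$. Any $k\ge1$ of these 4-sets cover $k+3$ vertices if they come from one member. If they come from several members, they cover at least $k+4$ vertices: shrink each of these members to its covered part and use (a). Now apply Theorem 2.

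(c) If $B$ is a 4-set lying in no member, the same counts show that adding $B$ preserves the condition of Theorem 2. Hence $T_B\not\subseteq T_X$. If $B$ is larger and $T_B\subseteq T_X$, then each of its 4-subsets lies in a member. By (a), two 4-subsets sharing three vertices lie in the same member, so all of them do.

(d) Let $P$ be the given sum. Choose a family $\mathcal B$ of 4-sets whose lines give a basis of $P$. Call $W$ *tight* if $|W|\ge4$ and $W$ contains $|W|-3$ sets of $\mathcal B$, the largest possible number. Then $T_W\subseteq P$. By inclusion–exclusion, two tight sets sharing at least three vertices have a tight union.

Let $Z$ consist of the maximal tight sets. Every set of $\mathcal B$ lies in exactly one of them, so $T_Z=P$. A union of two or more members of $Z$ is not tight, which gives (1). ∎

## 3. The intersection theorem

Define the *stress spaces*
$$S_A=\{\omega\in U_A^K:\varepsilon\omega=0\},\qquad S_X=\sum_{A\in X}S_A.$$
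To a weighting $\omega$ associate the symmetric matrix $q(\omega)$ with zero row sums and off-diagonal entries
$$q(\omega)_{uv}=\frac{\omega_{uv}}{(t_u-t_v)^2}.$$
For $i=0,1,2$, the sums $\sum_u q(\omega)_{vu}(t_v-t_u)^i$ equal $0$, $(\varepsilon\omega)_v$ and $(\partial\omega)_v$ respectively. Hence $q$ identifies $S_A$ with the space of symmetric matrices all of whose rows lie in $T_A$. We call the rows of $q(\omega)$ the *rows of* $\omega$.

**Lemma 4.** Let $X$ be a system, and let $\omega=\sum_{A\in X}\omega_A$ with $\omega_A\in U_A^K$. Suppose $\varepsilon\omega=0$. Then each $\omega_A$ lies in $S_A$, and its rows lie in the span of the rows of $\omega$. In particular, $S_X=U_X^K\cap\ker\varepsilon$, and the *components* $\omega_A$ are determined by $\omega$.

*Proof.* By (2) and Lemma 3(b), each $\varepsilon\omega_A$ is zero. Fix $A\in X$ and $f\in K^V$, viewed as a linear functional. By Lemma 3(b), some $f'\in K^V$ agrees with $f$ on $T_A$ and vanishes on $T_{A'}$ for all other $A'\in X$. Then $q(\omega_A)f=q(\omega)f'$. Since the matrices are symmetric, this proves the claim about rows. Applying it to $\omega=0$ gives uniqueness. ∎

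**Theorem 5.** For any two systems $X$ and $Y$,
$$S_X\cap S_Y=\sum_{A\in X,\ B\in Y}S_{A\cap B}.$$

*Proof.* Call the left side $D$ and the right side $D_0$. Clearly $D_0\subseteq D$. Suppose the theorem fails, and choose a counterexample minimising $\sum_{A\in X}|A|+\sum_{B\in Y}|B|$. In this proof, a *member* is an element of the disjoint union of $X$ and $Y$. Each $\omega\in D$ has two decompositions into components,
$$\omega=\sum_{A\in X}\omega_A=\sum_{B\in Y}\omega_B.$$
We use two facts.

- **(F1)** If $\omega\in D$, then all rows of all its components lie in $T_X\cap T_Y$.
- **(F2)** If $\omega\in D\setminus D_0$, $C$ is a member and $v\in C$, then row $v$ of $\omega_C$ is nonzero.

Fact (F1) follows from Lemma 4. If (F2) failed, then $\omega_C\in S_{C-v}$, and deleting $v$ from $C$ would give a smaller counterexample by Lemma 3(a).

Fix $\omega\in D\setminus D_0$.

**Step 1. Every vertex lying in a member lies in at least four members.**

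Let $v$ lie in a member. Row $v$ of $\omega$ is nonzero by (F2) and Lemma 3(b). Hence $v$ lies in members of both systems.

Suppose $v$ lies in at most three members. By symmetry, we may assume that it lies in exactly one $A\in X$, in some $B\in Y$, and in at most one further $B'\in Y$. Let $\eta\neq0$ be row $v$ of $\omega_B$.

Row $v$ of $\omega$ is supported in $A$. So any nonzero entry of $\eta$ outside $A$ is cancelled by $\omega_{B'}$, and its index lies in $(B\cap B')-v$. There is at most one such vertex $w$. If it existed, (F1) would give
$$T_{A+w}=T_A+K\eta\subseteq T_X,$$
contrary to Lemma 3(a,c). Hence $\eta\in T_{A\cap B}$, and in particular $|A\cap B|\ge4$.

Choose $\zeta\in T_{A\cap B}$ with $\zeta_v=1$. Define $\sigma\in S_{A\cap B}$ by
$$q(\sigma)=\eta\zeta^{\mathsf T}+\zeta\eta^{\mathsf T}-\eta_v\,\zeta\zeta^{\mathsf T}.$$
Row $v$ of $\sigma$ is $\eta$. Thus $\omega-\sigma$ lies in $D\setminus D_0$, and row $v$ of its $B$-component is zero. This contradicts (F2).

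**Step 2. Every member has at least six vertices.**

Suppose that $|C|\le5$, where by symmetry $C\in X$. If $T_C\subseteq T_Y$, then $C$ lies in a member of $Y$, so $\omega_C\in D_0$. Then $\omega-\omega_C$ contradicts (F2). Hence $T_C\not\subseteq T_Y$.

By (F1) and (F2), $T_C\cap T_Y\ne0$. Therefore $|C|=5$ and $T_C\cap T_Y$ is a line $K\xi$. By (F1), the $C$-component of *every* element of $D$ has matrix proportional to $\xi\xi^{\mathsf T}$. Using (F2), we obtain
$$(\omega_C)_{uv}=\gamma\,\xi_u\xi_v(t_u-t_v)^2\ne0\qquad(u,v\in C,\ u\ne v) \tag{3}$$
for some $\gamma\in K$.

Choose $f\in K^V$ that annihilates $T_Y$ but not $T_C$. Let $\delta=\sum_v f_v\,\partial/\partial t_v$ act entrywise on weightings. The spaces $U_A^K$ are defined over $\mathbb Q$, so $\delta$ preserves each of them. Differentiating $\varepsilon\omega=0$ gives
$$0=\varepsilon(\delta\omega)+q(\omega)f.$$
The rows of $\omega$ lie in $T_Y$, so $q(\omega)f=0$. By Lemma 4, $\delta\omega$ lies in $D$, and its $C$-component is $\delta\omega_C$.

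Consequently $\delta\omega_C$ is a scalar multiple of $\omega_C$, so $\delta$ kills every ratio of two entries in (3). For distinct $a,b,c,d\in C$, it therefore kills
$$\frac{(\omega_C)_{ab}(\omega_C)_{cd}}{(\omega_C)_{ac}(\omega_C)_{bd}}=\chi_{abcd}^2 .$$
So $f$ annihilates the gradients of all cross-ratios on $C$. These span $T_C$, which contradicts the choice of $f$.

**Step 3. Counting.**

Let $n>0$ be the number of vertices covered by the members. Each of $d(X)$ and $d(Y)$ is at most $n-3$. Summing over all members $C$, Steps 2 and 1 give
$$2n-6\ \ge\ \sum_C(|C|-3)\ \ge\ \frac12\sum_C|C|\ \ge\ 2n,$$
a contradiction. ∎

## 4. The family $\mathcal N$

We define the rank on all finite-dimensional spaces $L$ of rational weightings. Put
$$\rho_X(L)=d(X)+\dim(L+U_X)-\dim U_X,\qquad \rho(L)=\min_X\rho_X(L).$$
Then $r(G)=\rho(\mathbb Q^G)$. The function $\rho$ is integer-valued and monotone. Taking $X=\varnothing$ shows that $0\le\rho(L)\le\dim L$.

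Since $h(U_X^K)$ has dimension $d(X)$, we also have
$$\dim h(L^K)\le\rho(L). \tag{4}$$

Given systems $X$ and $Y$, Lemma 3(d) provides systems $J$ and $Z$ with
$$T_J=T_X+T_Y,\qquad T_Z=\sum_{A\in X,\,B\in Y}T_{A\cap B}\subseteq T_X\cap T_Y.$$

**Lemma 6.** For all $L$ and $L'$,
$$\rho_X(L)+\rho_Y(L')\ge\rho_J(L+L')+\rho_Z(L\cap L').$$
In particular, $\rho$ is submodular.

*Proof.* Put $I=U_X\cap U_Y$. Lemma 3(c) gives $U_X+U_Y\subseteq U_J$ and $U_Z\subseteq I$. It also gives $S_{A\cap B}\subseteq U_Z^K$ for all $A\in X$ and $B\in Y$.

We claim that the map
$$I^K/U_Z^K\longrightarrow(T_X\cap T_Y)/T_Z$$
induced by $\varepsilon$ is injective. Suppose $\omega\in I^K$ and $\varepsilon\omega\in T_Z$. By (2), we may subtract an element of $U_Z^K$ and assume $\varepsilon\omega=0$. Then $\omega\in S_X\cap S_Y$ by Lemma 4, so $\omega\in U_Z^K$ by Theorem 5. This proves the claim, and hence
$$\dim I-\dim U_Z\le d(X)+d(Y)-d(J)-d(Z). \tag{5}$$

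By the modular law for dimensions,
$$\dim(L+U_X)+\dim(L'+U_Y)\ge\dim(L+L'+U_X+U_Y)+\dim\big((L\cap L')+U_Z\big)$$
and
$$\dim U_X+\dim U_Y=\dim(U_X+U_Y)+\dim I.$$
The dimension of $L+L'$ modulo $U_X+U_Y$ is at least its dimension modulo $U_J$. Therefore
$$\begin{aligned}
&\rho_X(L)+\rho_Y(L')-\rho_J(L+L')-\rho_Z(L\cap L')\\
&\qquad\ge d(X)+d(Y)-d(J)-d(Z)-(\dim I-\dim U_Z),
\end{aligned}$$
which is nonnegative by (5). ∎

Call $X$ *optimal* for $L$ if $\rho_X(L)=\rho(L)$.

**Lemma 7.** Among the optimal systems for $L$, exactly one minimises $d(X)$. It is invariant under every permutation of $\mathbb N$ that preserves $L$. It uses only vertices that occur in the support of $L$.

*Proof.* Let $X$ and $Y$ be two such systems. Lemma 6 with $L'=L$ shows that $Z$ is optimal, so $d(Z)\ge d(X)=d(Y)$. Since $T_Z\subseteq T_X\cap T_Y$, we get $T_X=T_Y$. Thus $X=Y$ by Lemma 3(c).

Invariance follows from uniqueness. In particular, $X$ is invariant under all permutations of the vertices outside the support of $L$. Being finite, it uses none of them. ∎

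**Proof of Theorem 1, parts 1 and 2.** By Lemma 6, $r$ is a matroid rank function. Its definition is invariant under permutations of $\mathbb N$ and does not involve an ambient $n$. Lemma 7 gives an optimal system on $V(G)$.

Inequality (4) gives $\mathcal H\preceq\mathcal N$, and so $r(K_n)\ge2n-3$. For a graph $G$ on $n\ge4$ vertices, the system $\{V(G)\}$ gives
$$r(G)\le n-3+\dim\partial(\mathbb Q^G).$$
Thus $r(K_n)=2n-3$, the cases $n=2,3$ being immediate. So $\mathcal N$ is a 2-rigidity family.

If $G$ is connected and bipartite, then $\dim\partial(\mathbb Q^G)=n-1$. Hence $r(K_{3,3})\le8$. The proper subgraphs of $K_{3,3}$ are 2-degenerate and therefore $\mathcal H$-independent. So $K_{3,3}$ is an $\mathcal N$-circuit. ∎

## 5. Separating $\mathcal N$ from $\mathcal H$

Let $m\ge4$ be even, and take indices $j$ modulo $m$. The graph $G_m$ has vertices $a_j,b_j,x_j,x_j'$ and two *poles* $o_0,o_1$. We write $o_j$ for $o_{j\bmod 2}$. For each $j$, its edges are:

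- the *block* $K_{2,3}$ between $\{x_j,x_j'\}$ and $\{o_j,a_j,b_j\}$;
- the two *connectors* $a_ja_{j+1}$ and $b_jb_{j+1}$.

This graph is connected and bipartite. It has $n=4m+2$ vertices and $2n-4$ edges. It is the graph with parameter $k=m/2$ in [13], where it is shown to be an $\mathcal H$-circuit.

The next theorem contains part 3 of Theorem 1. Note that $27720=\operatorname{lcm}(1,\dots,11)$.

**Theorem 8.** Every $G_m$ is $\mathcal H$-dependent. If $m=4$, or if $m$ does not divide $27720$, then $G_m$ is $\mathcal N$-independent.

### 5.1 The dependence in $\mathcal H$

Put
$$\alpha_j=\frac{[o_jb_j]}{[a_jb_j]},\qquad\beta_j=\frac{[o_ja_j]}{[a_jb_j]},$$
so that $p_{o_j}=\alpha_jp_{a_j}-\beta_jp_{b_j}$. Define
$$y_j=\alpha_j\alpha_{j+1}[a_ja_{j+1}],\qquad z_j=\beta_j\beta_{j+1}[b_jb_{j+1}].$$

**Lemma 9.** We have $\sum_j(y_j-z_j)=0$. Up to a scalar, the differential of this identity is the only linear relation over $\mathbb Q(t,\mu)$ among the $2m$ differentials $dy_j,dz_j$.

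*Proof.* Write $\beta_jp_{b_j}=s_jp_{o_j}+\lambda_jp_{o_{j+1}}$. Then $\alpha_jp_{a_j}=(s_j+1)p_{o_j}+\lambda_jp_{o_{j+1}}$. Put $\Delta=[o_0o_1]$.

The functions $\Delta,s_j,\lambda_j$ are algebraically independent. Indeed, any generic values are attained by defining $p_{a_j}$ and $p_{b_j}$ through these formulas with $\alpha_j=\beta_j=1$. Taking determinants gives
$$z_j=(-1)^j\Delta\,(s_js_{j+1}-\lambda_j\lambda_{j+1}),\qquad y_j-z_j=(-1)^j\Delta\,(s_j+s_{j+1}+1).$$
The identity follows because $m$ is even.

Now suppose that $\sum_j\gamma_j\,d(y_j-z_j)+\sum_j\kappa_j\,dz_j=0$. The coefficient of $d\lambda_j$ gives $\kappa_j\lambda_{j+1}=\kappa_{j-1}\lambda_{j-1}$. Hence $\kappa_j=\kappa/(\lambda_j\lambda_{j+1})$ for a common $\kappa$. The coefficient of $ds_j$ gives
$$\gamma_j-\gamma_{j-1}+\kappa_js_{j+1}-\kappa_{j-1}s_{j-1}=0.$$
Summing over $j$, we obtain
$$\kappa\sum_j\frac{s_{j+1}-s_j}{\lambda_j\lambda_{j+1}}=0.$$
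The sum is nonzero since $m\ge4$. So $\kappa=0$, and all the $\gamma_j$ are equal. ∎

The two equations $[o_jx]=\alpha_j[a_jx]-\beta_j[b_jx]$, for $x\in\{x_j,x_j'\}$, express $\alpha_j$ and $\beta_j$ rationally in the brackets of block $j$. Hence $\sum y_j=\sum z_j$ expresses one connector bracket rationally in the brackets of the other edges. So $G_m$ is $\mathcal H$-dependent.

### 5.2 No system accounts for this dependence

Let $W$ consist of the poles and all the $a_j,b_j$, so that $|W|=2m+2$. The exponent vectors of the bracket monomials $y_j$ and $z_j$ are
$$\begin{aligned}
\mathbf y_j&=(a_ja_{j+1})+\sum_{i\in\{j,j+1\}}\big((o_ib_i)-(a_ib_i)\big),\\
\mathbf z_j&=(b_jb_{j+1})+\sum_{i\in\{j,j+1\}}\big((o_ia_i)-(a_ib_i)\big).
\end{aligned}$$
They are linearly independent, since each has its own connector. They satisfy $h(\mathbf y_j)=dy_j/y_j$ and $h(\mathbf z_j)=dz_j/z_j$. The map $\partial$ sends each of them to the indicator vector of $\{o_0,o_1\}$.

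Let $L_0$ be the space of their rational combinations with coefficient sum zero. Then $L_0\subseteq U_W$ and $\dim L_0=2m-1$.

**Lemma 10.** If $m=4$ or $m\nmid27720$, then $\rho(L_0)=2m-1$.

*Proof.* Suppose not, and let $X$ be the optimal system for $L_0$ given by Lemma 7. Its members lie in $W$. It is invariant under the shift $j\mapsto j+1$ and under the exchange of all $a_j$ with $b_j$. These symmetries preserve the set of poles, and they act transitively on the $2m$ other vertices of $W$.

By assumption, $\dim(L_0\cap U_X)>d(X)$. So $h$ has a nonzero kernel vector in $(L_0\cap U_X)^K$. By Lemma 9, this vector is proportional to $\sum_j(y_j\mathbf y_j-z_j\mathbf z_j)$.

If $L_0\cap U_X$ were a proper subspace of $L_0$, the functions $y_j,z_j$ would satisfy a second independent linear relation over $\mathbb Q$. This contradicts Lemma 9. Hence
$$L_0\subseteq U_X. \tag{6}$$
Lemma 9 also gives $\dim h(L_0^K)\ge2m-2$, so $d(X)=2m-2$.

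By (6), every pair in the support of $L_0$ lies in a member of $X$. The vectors $\mathbf y_j-\mathbf y_{j+2}$ and $\mathbf z_j-\mathbf z_{j+2}$ show that this applies to all connectors and to all pairs $a_jb_j$, $o_ja_j$ and $o_jb_j$.

Give each $A\in X$ the weight
$$w(A)=\frac{|A|-3}{|A\setminus\{o_0,o_1\}|}\ \ge\ 1-\frac3{|A|}\ \ge\ \frac14 .$$
By transitivity and double counting, every non-pole $v\in W$ satisfies
$$\sum_{A\ni v}w(A)=\frac{d(X)}{2m}=1-\frac1m. \tag{7}$$

Suppose each non-pole lies in only one member. The connectors and the pairs $a_jb_j$ then force all non-poles into the same member. The pairs $o_ja_j$ force this member to be $W$. Then $d(X)=2m-1$, a contradiction. So, by transitivity, each non-pole lies in at least two members.

By (7), every member now has weight less than $3/4$, and hence has at most 11 vertices. Thus $27720\,w(A)$ is an integer for all $A\in X$, and (7) gives $m\mid27720$.

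It remains to treat $m=4$, where the sum in (7) is $3/4$. The space $L_0$ contains
$$\mathbf y_0-\mathbf y_1+\mathbf y_2-\mathbf y_3=(a_0a_1)-(a_1a_2)+(a_2a_3)-(a_3a_0).$$
By (6), (2) and Lemma 3(c), some member $A$ contains $a_0,\dots,a_3$. It shares four vertices with its shift, so it is shift-invariant. If it contained the poles or the $b_j$, its weight would be at least $5/8$, leaving no room in (7) for a second member. Hence $A=\{a_0,a_1,a_2,a_3\}$.

Every vector of $U_A$ has equal entries on $a_0a_1$ and $a_2a_3$, whereas $\mathbf y_0-\mathbf y_2\in U_X$ does not. So one of these two connectors lies in a second member. By symmetry, every connector $a_ja_{j+1}$ does.

The second members containing $a_0a_1$ and $a_0a_3$ are distinct by Lemma 3(a). By (7), $a_0$ therefore lies in exactly three members, each of weight $1/4$. A member of weight $1/4$ contains no pole. So $o_0a_0$ lies in no member, a contradiction. ∎

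### 5.3 Independence in $\mathcal N$

Say that $L$ *spans* $L'$ if $\rho(L+L')=\rho(L)$. By submodularity, every space containing $L$ then also spans $L'$.

Let $E_j$ and $B_j$ be the edge set and vertex set of block $j$. The graph $K_{2,3}$ is $\mathcal H$-independent, so $\rho(\mathbb Q^{E_j})=6$. The system $\{B_j\}$ gives $\rho(\mathbb Q^{E_j}+U_{B_j})\le2+4$. Thus $\mathbb Q^{E_j}$ spans $U_{B_j}$. Consequently the space
$$L_1=\mathbb Q^{G_m}+\sum_jU_{B_j}$$
has $\rho(L_1)=r(G_m)$.

Modulo $U_{B_j}$, we have
$$(o_jb_j)-(a_jb_j)\equiv(o_jx_j)-(a_jx_j),\qquad(o_ja_j)-(a_jb_j)\equiv(o_jx_j)-(b_jx_j).$$
Hence $L_0\subseteq L_1$. Also $L_0\subseteq U_W$ and $\rho(U_W)\le|W|-3=2m-1$, so Lemma 10 shows that $L_0$ spans $U_W$. Therefore $L_2=L_1+U_W$ has $\rho(L_2)=r(G_m)$.

Finally, $\partial$ has rank at least $n-1$ on $L_2$. The image under $\varepsilon$ of $L_2^K\cap\ker\partial$ contains $T_W+\sum_jT_{B_j}$. This space has dimension $n-3$, since each vertex $x_j$ or $x_j'$ adds one dimension to $T_W$. By (4),
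$$r(G_m)=\rho(L_2)\ge\dim h(L_2^K)\ge(n-1)+(n-3)=|G_m|.$$
So $G_m$ is $\mathcal N$-independent. This proves Theorem 8 and completes the proof of Theorem 1. ∎

## 6. Higher dimensions and open questions

For $d\ge3$, new families are much easier to find. We use frameworks on algebraic curves, which were considered for $d=2$ in [11].

**Proposition 11.** For $d\ge3$ there are at least $d+1$ distinct $d$-rigidity families.

*Proof.* Let $E=\{0<e_1<\dots<e_d\}$ be a set of integers. Place the vertices at generic points of the curve $(t^{e_1},\dots,t^{e_d})$ in $\mathbb R^d$. These points are in general position, so their infinitesimal rigidity matroids form a $d$-rigidity family.

We use the following case of the Bolker–Roth theorem [2]. If both sides of a framework on $K_{s,s}$ affinely span $\mathbb R^d$, its stress space has dimension $(s-d-1)^2+2s-\nu$. Here $\nu$ is the dimension of the span of the tensors $(1,p)\otimes(1,p)$ over its points $p$.

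On our curve, $\nu=|E+E|$ for large $s$. So different values of $|E+E|$ give different families. For $d\le N\le2d-1$, the set $E=\{0,\dots,d-1,N\}$ gives the value $N+d+1$. The set $E=\{2^i-1:0\le i\le d\}$ gives the further value $\binom{d+2}2>3d$. ∎

For $d=2$, the cofactor family equals $\mathcal R$. Theorem 1 and Proposition 11 therefore answer the question of Dewar and Vermant.

**Corollary 12.** For every $d\ge2$ there is a $d$-rigidity family different from the generic rigidity, hyperconnectivity and cofactor families.

We leave two questions open. Is $\mathcal M\preceq\mathcal N$ for every 2-rigidity family $\mathcal M\ne\mathcal R$? Are there infinitely many 2-rigidity families?
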